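\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal displacement-noise-free interferometry: sensitivity and number of bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study gravitational-wave detectors that combine light travel times between point bodies so as to cancel all displacements of the bodies and all errors of their clocks. We determine, up to absolute constants, the best efficiency of such a detector in every convex region and at every angular frequency $\omega$. If the region has semi-axes $a\ge b\ge c$ and $\ell=\min(a,1/\omega)$, this efficiency is of order $\min\{1,\omega^2\ell c+\omega^3\ell^2b\}$, with no restriction on the number of bodies. In particular, the low-frequency limits announced by Chen and Kawamura hold uniformly over all designs. We also show that the least number of bodies in a broadband three-dimensional detector is five, whereas six were thought necessary. An explicit square pyramid cancels the noise at all frequencies, and it is optimal up to a constant in every region whose two largest dimensions are comparable.
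\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and setting}

A gravitational wave acts on a light signal along its whole path, while the motion of a test mass acts only at emission and reception. Kawamura and Chen \cite{KC} observed that the two effects can therefore be separated. Chen and Kawamura \cite{CK} then showed that clock noise, or equivalently laser noise, can be removed at the same time. Indeed, $N$ bodies spanning $d$ dimensions provide $N(N-1)$ travel times and carry $N(d+1)$ noise sources, so some combination is free of noise when $N>d+2$. They gave a planar example with five bodies, whose response is of order $\omega^3$ at low frequency. Chen \emph{et al.}~\cite{CPS} obtained the order $\omega^2$ with six bodies at the vertices of an octahedron. A three-dimensional device was demonstrated in \cite{Kok}, and Wang \emph{et al.}~\cite{OGO} developed the octahedron into a space mission concept. Cavities and delay devices are considered in \cite{Som,TV}, and the quantum precision of a given scheme in \cite{Gef}. We ask how sensitive such a detector can be, and how few bodies it can have.

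We use the model of \cite{CK}. The speed of light is $1$, the coordinates are $(t,X)=(t,x,y,z)$, and $\eta=\mathrm{diag}(-1,1,1,1)$. We fix $\omega>0$ and call a field \emph{monochromatic} if it depends on time only through a factor $e^{-i\omega t}$. A \emph{wave} is a tensor
\[
h=e^{-i\omega(t-m\cdot X)}H,
\]
where $m$ is a unit vector and $H$ is a real symmetric spatial tensor with $Hm=0$, trace zero and operator norm $1$.

An \emph{array} is a finite set of points of $\R^3$, called bodies. A \emph{ray} $e=(p\to q)$ is an ordered pair of distinct bodies. It has length $L_e$, unit direction $n_e$ and null tangent $k_e=(1,n_e)$. To first order, the measured travel time along $e$ is perturbed by $I_eh+\delta_e\xi$, where
\begin{equation}\label{eq:model}
I_eh=\frac12\int_0^{L_e}h_{(s,\,p+sn_e)}(k_e,k_e)\,ds,\qquad
\delta_e\xi=e^{-i\omega L_e}\,\xi(q)\cdot k_e-\xi(p)\cdot k_e .
\end{equation}
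Here $\xi(p)\in\C^4$ collects the clock error and the displacement of the body $p$, and the dot is the standard bilinear product. The vectors $\xi(p)$ are completely unknown.

A \emph{combination} is a family $w=(w_e)$ of complex weights, which may depend on $\omega$. It is \emph{noise-free} if $\sum_ew_e\delta_e\xi=0$ for all $\xi$, that is, if
\begin{equation}\label{eq:balance}
\sum_{e\text{ into }p}w_e\,e^{-i\omega L_e}k_e=\sum_{e\text{ out of }p}w_e\,k_e\qquad\text{at every body }p .
\end{equation}
Its \emph{response} and its \emph{size} are
\[
R(w,h)=\sum_ew_e\,I_eh,\qquad \|w\|=\sum_e|w_e|L_e ,
\]
and its \emph{efficiency} is $\sup_h|R(w,h)|/\|w\|$. The efficiency never exceeds $1/2$. An ordinary Michelson interferometer, which is not noise-free, approaches this value at low frequency. For $K\subset\R^3$ we set
\[
\eps_h(K,\omega)=\sup_w |R(w,h)|,\qquad \eps(K,\omega)=\sup_h\eps_h(K,\omega),
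\]
where $w$ ranges over all noise-free combinations with $\|w\|\le1$ on all arrays contained in $K$. Repeated passes along a ray and delays at a body only change the weights, so cavities and local delay devices are included. Schemes that rely on rigid platforms, as in \cite{TV}, are not.

Earlier work leaves three points unresolved.
\begin{enumerate}
\item It is announced in \cite{CK,CPS} that the orders $\omega^2$ in space and $\omega^3$ in a plane cannot be improved. Both papers refer for the proof to work in preparation, which we have not been able to locate. A physical argument for the order $\omega^2$ is given in \cite{TV}.
\item These statements concern a fixed array as $\omega\to0$. They do not say what can be gained by adding bodies or by tuning the array to the frequency. Nor do they say how the answer depends on the shape of the available region.
\item The count $N>d+2$ is sufficient, but it has also been taken to be necessary. It is stated in \cite[Section I]{OGO} that six is the minimum number of spacecraft in three dimensions.
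\end{enumerate}

\subsection{Main results and organisation of the paper}

Section~\ref{sec:number} deals with the number of bodies. Theorem~\ref{thm:number} shows that four bodies never give a broadband signal, and that the usual count is exact for arrays in general position. However, five bodies forming a square pyramid do have a noise-free combination, with a response of order $\omega^2$. Proposition~\ref{prop:pyramids} finds all pyramids over a plane quadrilateral that have a broadband noise-free combination.

Section~\ref{sec:law} contains our main result, Theorem~\ref{thm:law}. For every compact convex set $K$ with semi-axes $a\ge b\ge c\ge0$,
\[
\eps(K,\omega)\asymp\min\{1,\ \omega^2\ell c+\omega^3\ell^2b\},\qquad \ell=\min(a,1/\omega).
\]
Throughout, $\asymp$, $\lesssim$ and $O(\cdot)$ involve absolute constants unless otherwise stated. Section~\ref{sec:estimation} converts this into the least attainable variance for estimating the amplitude of a wave. Section~\ref{sec:design} discusses the different regimes. The proofs are in Section~\ref{sec:proofs}, and three technical lemmas are proved in the Appendix.

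Several ingredients have known antecedents. We treat the noise as a gauge transformation of the light ray transform, whose gauge freedom is standard; see \cite{FIO}. Nenashev and Baranovskii \cite{NB} showed that finitely many light rays can detect Weyl curvature without clocks or rulers. The duality between combinations and gauges is the one used for least-weight trusses \cite{Mic,BGS} and for optimal linear designs \cite{Elf}. Finally, the way symmetry defeats a count of equations is familiar for bar frameworks \cite{FG}.

\section{Construction of the combinations and optimality results}

\subsection{The least number of bodies}\label{sec:number}

\subsubsection*{Construction of a five-body combination}

Let $\alpha>0$ and $\gamma\ge0$. Place four bodies at $(\pm\alpha,\pm\alpha,0)$ and a fifth, the apex, at $(0,0,\gamma)$. Put
\[
r=\sqrt2\,\alpha,\qquad \rho=\sqrt{r^2+\gamma^2},
\]
and let $\chi(p)$ be the sign of $xy$ at the base vertex $p$.

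We look for weights that change sign under both reflections $x\mapsto-x$ and $y\mapsto-y$. There are five such weights: two for the sides, one for the diagonals and two for the rays through the apex. Condition \eqref{eq:balance} holds automatically at the apex, and it reduces to four equations at one base vertex. A nonzero solution must therefore exist. Set
\[
U=-\big(2\alpha\cos\omega\alpha\,\cos\omega r+r\sin\omega\alpha\,\sin\omega r\big),
\]
and define, for each base vertex $p$,
\begin{equation}\label{eq:weights}
w_e=\chi(p)\times
\begin{cases}
\alpha\,e^{i\omega\alpha}\cos\omega r&\text{if $e$ leaves $p$ along a side of the base,}\\
-ir\,e^{i\omega r}\sin\omega\alpha&\text{if $e$ leaves $p$ along a diagonal,}\\
U&\text{if $e$ goes from $p$ to the apex,}\\
-e^{i\omega\rho}\,U&\text{if $e$ goes from the apex to $p$.}
\end{cases}
\end{equation}
Each weight is a finite real linear combination of factors $e^{i\omega\tau}$. In the time domain, $w$ is thus a finite sum of time-shifted measurements. For $\gamma=0$ the array is the square with its centre used in \cite{CK}.

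\subsubsection*{Results}

We say that a property holds \emph{at almost all frequencies} if it holds outside a discrete set of $\omega>0$, which may depend on the array.

\begin{thm}\label{thm:number}
Consider an array of $N$ bodies.
\begin{enumerate}
\item If $N\le4$, then at almost all frequencies every noise-free combination has zero response to every wave.
\item Suppose that, from each body, the directions to the other bodies do not lie on one circle of the unit sphere. Then at almost all frequencies the space of noise-free combinations has dimension $N(N-5)$.
\item The five-body combination \eqref{eq:weights} is noise-free at every frequency. For the wave $h=e^{-i\omega(t-z)}(e_x\otimes e_y+e_y\otimes e_x)$ and $\omega\rho\le1$,
\begin{align}
R(w,h)&=-\tfrac{16}{3}\,\alpha^3\gamma\,\omega^2-\tfrac{4i}{3}\,\alpha^3(\alpha^2+2\gamma^2)\,\omega^3+O(\alpha^3\rho^3\omega^4),\label{eq:response}\\
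\|w\|&=16\,\alpha(\alpha+\rho)\big(1+O(\omega\rho)\big).\label{eq:size}
\end{align}
\end{enumerate}
\end{thm}

So five bodies are necessary for a broadband signal, and five suffice for the order $\omega^2$. By part (2), such an array must be in special position. When four of its bodies are coplanar, we can say exactly which positions work.

\begin{prop}\label{prop:pyramids}
Let $p_1,\dots,p_4$ lie in a plane, with no three collinear, and let $p_0$ lie outside this plane. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $p_0$ is equidistant from $p_1,\dots,p_4$;
\item[(ii)] a reflection in a plane through $p_0$ exchanges $p_1,\dots,p_4$ in two pairs.
\end{enumerate}
Then the space of noise-free combinations has dimension one at almost all frequencies. If neither holds, it has dimension zero at almost all frequencies.
\end{prop}

\subsection{The optimal efficiency in a convex region}\label{sec:law}

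By John's theorem \cite{John}, a compact convex set $K\subset\R^3$ contains an ellipsoid, of the same dimension as $K$, whose dilate by a factor $3$ about its centre contains $K$. We fix such an ellipsoid and call its semi-axes $a\ge b\ge c\ge0$ the \emph{semi-axes} of $K$. In particular, $c=0$ if $K$ is planar.

\begin{thm}\label{thm:law}
There is an absolute constant $C$ with the following properties. Let $K$ be compact and convex with semi-axes $a\ge b\ge c\ge0$, let $\omega>0$, and put
\[
\ell=\min(a,1/\omega),\qquad \Phi=\min\{1,\ \omega^2\ell c+\omega^3\ell^2b\}.
\]
\begin{enumerate}
\item We have $C^{-1}\Phi\le\eps(K,\omega)\le C\Phi$.
\item If $b>0$, some congruent copy of a pyramid \eqref{eq:weights} lies in $K$ and has efficiency at least $C^{-1}\min(1,b/\ell)^2\,\Phi$.
\item If $K$ is a ball of radius $a$, then $\eps(K,\omega)\le\omega^2a^2$. The pyramid with base inscribed in the equator and apex at the pole has efficiency at least $\big(\frac1{9\sqrt2}-O(\omega a)\big)\,\omega^2a^2$ for $\omega a\le1/2$.
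\end{enumerate}
\end{thm}

\begin{rk}
Every noise-free combination on an array of diameter $L$ has efficiency $O((\omega L)^2)$, and $O((\omega L)^3)$ if the array is planar. These are the limits announced in \cite{CK,CPS}, with constants independent of the array and of the weights. The case $b=0$ recovers the fact, proved in \cite{CK}, that collinear arrays have no response.
\end{rk}

\begin{rk}
We do not determine the best constants. When $b\ll\ell$, the lower bound in part (1) is obtained by duality. It produces a finite array but gives no bound on its number of bodies.
\end{rk}

\subsection{Efficient estimation of the amplitude}\label{sec:estimation}

The size $\|w\|$ is the relevant normalisation when a fixed resource is shared among the rays. Fix a wave $h$, and suppose that we observe
\[
Y_e=\theta\,I_eh+\delta_e\xi+L_eE_e^{-1/2}Z_e
\]
on each ray in use. The amplitude $\theta\in\C$ and the nuisance parameter $\xi$ are unknown, and the $Z_e$ are independent standard complex Gaussian variables. Thus each ray reads its relative change of length with variance $1/E_e$. This models shot noise when $E_e$ is proportional to the light energy stored along $e$ and the storage time is fixed.

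\begin{prop}\label{prop:variance}
Over all arrays in $K$, all allocations with $\sum_eE_e\le E$ and all unbiased estimators of $\theta$, the infimum of the variance is $\big(E\,\eps_h(K,\omega)^2\big)^{-1}$. For convex $K$ and the most favourable waves, it is therefore of order $(E\Phi^2)^{-1}$.
\end{prop}

\section{Consequences for the design of a detector}\label{sec:design}

Table~\ref{tab:regimes} lists the main cases of Theorem~\ref{thm:law}.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Region & Conditions & Order of $\eps(K,\omega)$\\
\midrule
Ball & $a=b=c\le1/\omega$ & $\omega^2a^2$\\
Slab & $c\le b=a\le1/\omega$ & $\omega^2a\,(c+\omega a^2)$\\
Plane rectangle & $c=0$, $b\le a\le1/\omega$ & $\omega^3a^2b$\\
Short tube & $c=b\le a\le1/\omega$ & $\omega^2ab$\\
Long tube or strip & $b\le1/\omega\le a$ & $\omega b$\\
Wide region & $1/\omega\le b$ & $1$\\
\bottomrule
\end{tabular}
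\caption{Optimal efficiency of a noise-free detector.}\label{tab:regimes}
\end{table}

For a nearly flat site, the third dimension starts to help when $c$ exceeds $\omega a^2$, which is much smaller than $a$ at low frequency. For a tube of fixed width, the efficiency grows linearly with the length up to $1/\omega$, and then saturates at the order $\omega b$.

The cancellation costs only a constant factor exactly when $b\gtrsim1/\omega$. In other words, the region must be at least comparable with the wavelength in two directions. No increase in the number of bodies removes this requirement.

In the first two rows and the last row of the table, five bodies already attain the optimal order. In a ball at low frequency, no array is more efficient than the pyramid by a factor larger than $9\sqrt2+o(1)$, which is less than $13$.

All these statements concern the static, first-order model \eqref{eq:model}. Drifting arm lengths and couplings to the rotation of extended bodies are outside its scope.

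\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries: gauges and duality}

For a covector field $\xi$, write $(D\xi)_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$. The letter $k$ always denotes a vector $(1,n)$ with $|n|=1$, so that $\eta(k,k)=0$. If $\xi$ is smooth and monochromatic, then $\frac12(D\xi)(k,k)$ is the derivative of $\xi(k)$ along $k$. Hence, for every scalar $\varphi$,
\[
I_e(D\xi+\varphi\eta)=\delta_e\xi ,
\]
where $\xi$ is evaluated at $t=0$ on the right. For noise-free $w$, the response is therefore unchanged when $D\xi+\varphi\eta$ is added to $h$. Since rays between points of a convex set $K$ stay in $K$, we obtain
\begin{equation}\label{eq:weak}
\eps_h(K,\omega)\le\tfrac12\sup_{X\in K}\sup_k\big|(h+D\xi)(k,k)\big| .
\end{equation}
The following converse is proved in Section~\ref{app:dual}.

\begin{lem}\label{lem:dual}
Let $K$ be a three-dimensional box, or a rectangle in the plane $y=0$, and let $h$ be a wave. There is a continuous monochromatic $\xi$ on the relative interior of $K$ such that the distribution $g=h+D\xi$ satisfies
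\[
\|g(k,k)\|_{L^\infty}\le2\,\eps_h(K,\omega)
\]
for every $k=(1,n)$ with $n$ parallel to $K$. In the planar case, only the variables and components $t,x,z$ are used.
\end{lem}

We also use the null vector fields $u=\partial_t+\partial_z$ and $v=\partial_t-\partial_z$. We write $\partial_u,\partial_v$ for the corresponding derivatives, and $g_{uu}=g(u,u)$, $g_{ux}=g(u,\partial_x)$, $\xi_u=\xi(u)$, and so on.

\subsection{Proof of Theorem~\ref{thm:number}}

\noindent{\bf Step 1.} Fix a set of rays. Let $M(\omega)$ be the matrix that sends $w$ to the family of differences between the two sides of \eqref{eq:balance}. Its entries are entire functions of $\omega$.

As $\omega\to-i\infty$, all factors $e^{-i\omega L_e}$ tend to zero. Up to sign, $M(\omega)$ then tends to a block diagonal matrix, whose block at $p$ has the columns $k_e$ for $e$ leaving $p$. A minor that is nonzero in the limit is a nonzero entire function. Therefore, at almost all frequencies,
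\begin{equation}\label{eq:rank}
\operatorname{rank}M(\omega)\ge\sum_p\dim\operatorname{span}\{k_e: e\text{ leaves }p\}.
\end{equation}

\medskip
\noindent{\bf Step 2.} We prove (1). If a body $q$ lies strictly between $p$ and $p'$, then
\[
I_{p\to p'}=I_{p\to q}+e^{-i\omega|q-p|}I_{q\to p'},
\]
and the same identity holds for $\delta$. We may thus rewrite any combination using only rays with no body in their interior, without changing its noise or its response.

At most three such rays leave a given body, and their directions are distinct. Three distinct points of a sphere are never collinear, so the corresponding vectors $(1,n)$ are linearly independent. By \eqref{eq:rank}, $M(\omega)$ is injective at almost all frequencies. The rewritten combination is then zero.

For (2), use all $N(N-1)$ rays. The vectors $(1,n_e)$ at a body span $\C^4$ exactly when the $n_e$ do not lie in an affine plane. So \eqref{eq:rank} gives rank $4N$, and the kernel has dimension $N(N-5)$.

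\medskip
\noindent{\bf Step 3.} We check that \eqref{eq:weights} is noise-free. At the apex, both sides of \eqref{eq:balance} vanish, because $\sum_p\chi(p)=0$ and $\sum_p\chi(p)\,p=0$.

By symmetry it remains to consider $p=(\alpha,\alpha,0)$. Its two neighbours in the base have $\chi=-1$, and the opposite vertex has $\chi=1$. The contributions to the right side of \eqref{eq:balance} minus the left side are
\begin{align*}
\text{sides:}\quad&2\alpha\cos\omega r\;\big(2\cos\omega\alpha,\ -i\sin\omega\alpha,\ -i\sin\omega\alpha,\ 0\big),\\
\text{diagonal:}\quad&2\sin\omega\alpha\;\big(r\sin\omega r,\ i\alpha\cos\omega r,\ i\alpha\cos\omega r,\ 0\big),\\
\text{apex:}\quad&(2U,\,0,\,0,\,0).
\end{align*}
Their sum is zero.

\medskip
\noindent{\bf Step 4.} For the given wave, $\frac12h(k,k)=n_xn_y\,e^{-i\omega(t-z)}$. The product $n_xn_y$ is zero on the sides. It equals $\chi(p)/2$ on the diagonal through $p$, and $\chi(p)\alpha^2/\rho^2$ on the edge from $p$ to the apex. Integrating, and changing $s$ into $\rho-s$ on the descending rays, we find
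\[
R(w,h)=-4i\left[\frac{r\sin\omega\alpha\,\sin\omega r}{\omega}
+\frac{2U\alpha^2}{\rho^2}\int_0^\rho e^{i\omega\gamma s/\rho}\sin\omega s\,ds\right].
\]
For $\omega\rho\le1$ we have
\begin{align*}
\omega^{-1}r\sin\omega\alpha\,\sin\omega r&=2\alpha^3\omega\big(1-\tfrac12\omega^2\alpha^2+O(\omega^4\alpha^4)\big),\\
U&=-2\alpha\big(1-\tfrac12\omega^2\alpha^2+O(\omega^4\alpha^4)\big),\\
\rho^{-2}\int_0^\rho e^{i\omega\gamma s/\rho}\sin\omega s\,ds&=\tfrac12\omega+\tfrac i3\gamma\omega^2-\tfrac1{24}(\rho^2+3\gamma^2)\omega^3+O(\rho^3\omega^4).
\end{align*}
Since $\rho^2+3\gamma^2=2\alpha^2+4\gamma^2$, this gives \eqref{eq:response}. Finally,
\[
\|w\|=16\alpha^2|\cos\omega r|+8r^2|\sin\omega\alpha|+8|U|\rho,
\]
which gives \eqref{eq:size}. \qed

\subsection{Proof of Proposition~\ref{prop:pyramids}}

The twelve rays of the base affect only the time component and the two in-plane components of \eqref{eq:balance} at the four base vertices. By \eqref{eq:rank}, the resulting $12\times12$ matrix is invertible at almost all frequencies. These twelve equations thus determine the base weights from the other eight weights, and impose no further condition.

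For $j=1,\dots,4$, let $L_j$, $n_j$ and $U_j$ be the length, direction and weight of the ray $p_j\to p_0$. The normal component of \eqref{eq:balance} at $p_j$ forces the reverse ray to have weight $-e^{i\omega L_j}U_j$. The condition at $p_0$ then becomes
\[
\sum_jU_j\cos\omega L_j=0,\qquad \sum_jU_j\sin(\omega L_j)\,n_j=0 .
\]
Let $(\mu_j)$ be the affine dependence of the base, so that $\sum_j\mu_j=0$ and $\sum_j\mu_jp_j=0$. It is unique up to a factor, and no $\mu_j$ vanishes. The second equation says that $(U_j\sin\omega L_j)_j$ is proportional to $(\mu_jL_j)_j$. So, when no $\sin\omega L_j$ vanishes, the solution space has dimension one if
\begin{equation}\label{eq:cot}
\sum_j\mu_jL_j\cot\omega L_j=0,
\end{equation}
and dimension zero otherwise.

The left side of \eqref{eq:cot} is meromorphic, so it vanishes either identically or on a discrete set. The functions $\cot\omega L$ for distinct $L>0$ are linearly independent, as one sees from their first positive poles. Hence it vanishes identically exactly when $\mu$ sums to zero over each class of equal lengths $L_j$.

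No class can then be a singleton. If there is one class, we have (i). Otherwise, after relabelling, $L_1=L_2$, $L_3=L_4$, $\mu_1=-\mu_2$ and $\mu_3=-\mu_4$. Thus $p_1-p_2$ is parallel to $p_3-p_4$. The two perpendicular bisector planes are parallel and both contain $p_0$, so they coincide, and we have (ii).

Conversely, (i) gives \eqref{eq:cot} at once. Under (ii), the two exchanged pairs span parallel segments, so $\mu$ takes opposite values on each pair, and \eqref{eq:cot} follows. \qed

\subsection{Proof of Theorem~\ref{thm:law}}

The quantity $\eps(K,\omega)$ is increasing in $K$ and invariant under rigid motions. It also satisfies $\eps(\lambda K,\omega/\lambda)=\eps(K,\omega)$. After a rigid motion, $K$ contains $Q/\sqrt3$ and is contained in $3Q$, where
\[
Q=\{|x|\le b,\ |y|\le c,\ |z|\le a\}.
\]
Such dilations change $\Phi$ by bounded factors. For parts (1) and (2) we may therefore take $K=Q$ and $\omega=1$. Then $\partial_t$ acts as multiplication by $-i$.

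\subsubsection*{Proof of the lower bound in Theorem~\ref{thm:law} (1)}

Replacing each of $a,b,c$ by its minimum with $1$ shrinks $Q$ and does not change $\Phi$. So we assume $c\le b\le a\le1$, and we must prove that $\eps\gtrsim ac$ and $\eps\gtrsim a^2b$.

\medskip
\noindent{\bf Step 1.} Let $g$ be given by Lemma~\ref{lem:dual}, and write $g[n]=g(k,k)$ for $k=(1,n)$. For distinct coordinate directions $e_i,e_j$ parallel to the region, put $n_\pm=(e_i\pm e_j)/\sqrt2$. Then
\[
4g_{tj}=g[e_j]-g[-e_j],\qquad 4g_{ij}=g[n_+]+g[-n_+]-g[n_-]-g[-n_-].
\]
So all off-diagonal components of $g$ are $O(\eps_h)$ in $L^\infty$. The same holds for $g_{uu}$, $g_{vv}$, $g_{ux}$ and $g_{vx}$.

Fix a smooth probability density $\psi_0$ with compact support in $(-1,1)$. We test below against products of rescaled copies of $\psi_0$, at $t=0$.

\medskip
\noindent{\bf Step 2.} Assume $c>0$, and consider the operator
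\[
\mathcal Wg=\partial_y\partial_tg_{xz}+\partial_x\partial_zg_{yt}-\partial_x\partial_tg_{yz}-\partial_y\partial_zg_{xt},
\]
which is a multiple of one component of the linearised Weyl tensor. On substituting $g=D\xi$, the eight terms cancel in pairs. Hence $\mathcal Wg=\mathcal Wh$ as distributions.

Take $h=e^{-i(t-x)}(e_y\otimes e_z+e_z\otimes e_y)$, for which $\mathcal Wh=-e^{-i(t-x)}$. Test against
\[
\psi=(abc)^{-1}\psi_0(x/b)\,\psi_0(y/c)\,\psi_0(z/a),
\]
and move the spatial derivatives onto $\psi$. By Step 1,
\[
\cos1\le\Big|\int\psi\,\mathcal Wh\Big|\lesssim\eps_h\Big(\frac1c+\frac1{ab}+\frac1b+\frac1{ac}\Big)\lesssim\frac{\eps_h}{ac}.
\]
Thus $\eps\gtrsim ac$.

\medskip
\noindent{\bf Step 3.} Assume $b>0$, and apply Lemma~\ref{lem:dual} to the rectangle $Q\cap\{y=0\}$. Consider the third-order operator
\[
\mathcal Cg=\partial_x\big(\partial_v^2g_{uu}-\partial_u^2g_{vv}\big)-2\,\partial_u\partial_v\big(\partial_vg_{ux}-\partial_ug_{vx}\big),
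\]
which plays the role of the Cotton tensor. For $g=D\xi$, both of its terms equal $2\partial_x\partial_u\partial_v(\partial_v\xi_u-\partial_u\xi_v)$. Hence $\mathcal Cg=\mathcal Ch$.

Take $h=e^{-i(t-y)}(e_x\otimes e_z+e_z\otimes e_x)$. On $y=0$ we have $h_{uu}=h_{vv}=0$ and $h_{ux}=-h_{vx}=e^{-it}$, so $\mathcal Ch=-4ie^{-it}$. Test against $(ab)^{-1}\psi_0(x/b)\psi_0(z/a)$. Each derivative $\partial_u$ or $\partial_v$ costs a factor $O(1/a)$, and $\partial_x$ occurs at most once in each term. Therefore
\[
4\lesssim\eps_h\Big(\frac1{a^2b}+\frac1{a^3}\Big)\lesssim\frac{\eps_h}{a^2b}.
\]
Thus $\eps\gtrsim a^2b$, which completes the lower bound.

\subsubsection*{Proof of the upper bound in Theorem~\ref{thm:law} (1)}

If $b\ge1$, then $\Phi=1$ and the bound $\eps\le1/2$ suffices. Assume $b\le1$. By \eqref{eq:weak}, we need a gauge in which $h$ is small on $Q$. We use two lemmas, proved in Sections~\ref{app:axis} and~\ref{app:normal}. The first removes a tensor along the long axis of $Q$.

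\begin{lem}\label{lem:axis}
Let $g$ be a smooth monochromatic symmetric tensor, and put $\bar g(t,z)=g(t,0,0,z)$. Let $\zeta$ be a smooth monochromatic covector field on the $(t,z)$-plane such that
\begin{equation}\label{eq:transport}
2\partial_u\zeta_u=-\bar g_{uu},\qquad 2\partial_v\zeta_v=-\bar g_{vv}.
\end{equation}
Then there is a smooth monochromatic $\xi$ such that, at every point and for all $k$,
\[
\big|(g+D\xi)(k,k)\big|\lesssim|g-\bar g|+(|x|+|y|)\big(|\nabla\bar g|+|\nabla^2\zeta|\big),
\]
where $\nabla$ denotes derivatives in $(t,z)$.
\end{lem}

The second is a monochromatic and conformal variant of Fermi normal coordinates.

\begin{lem}\label{lem:normal}
For every wave $h$ with $\omega=1$, there are smooth monochromatic $\xi$ and $\varphi$ such that $g=h+D\xi+\varphi\eta$ has the following properties.
\begin{enumerate}
\item[(a)] All derivatives of $g$ of order at most two in $(x,z)$, including $g$ itself, vanish at the origin.
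\item[(b)] $\partial_yg$ vanishes at the origin.
\item[(c)] All derivatives of $g$ of order at most three are $O(1)$ on $[-1,1]^3$.
\end{enumerate}
\end{lem}

\noindent{\bf Step 1.} Suppose that $a\ge1$, so that $\Phi\asymp b$. We apply Lemma~\ref{lem:axis} to $g=h$. On the axis,
\[
h_{uu}=h_{vv}=H_{zz}F,\qquad F=e^{-i(t-m_zz)}.
\]
Since $H$ is transverse to $m$ and has norm $1$, we have $|H_{zz}|\le1-m_z^2$. Equations \eqref{eq:transport} are solved by
\[
\zeta_u=\frac{H_{zz}F}{2i(1-m_z)},\qquad \zeta_v=\frac{H_{zz}F}{2i(1+m_z)},
\]
or by $\zeta=0$ if $m_z=\pm1$. These functions and their first two derivatives are $O(1)$ on the whole axis. The first derivatives of $h$ are $O(1)$ everywhere. Lemma~\ref{lem:axis} and \eqref{eq:weak} give $\eps_h\lesssim b$, whatever the length $a$.

\medskip
\noindent{\bf Step 2.} Suppose that $a\le1$, and let $g$ be given by Lemma~\ref{lem:normal}. By Taylor's formula, $\partial_xg=O(a^2)$ on $Q\cap\{y=0\}$, and $\partial_yg=O(a)$ on $Q$. Moving away from the axis first in $x$ and then in $y$, we get
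\[
|g-\bar g|\lesssim a^2b+ac\qquad\text{on }Q.
\]
On the axis, $\bar g=O(|z|^3)$ and $\nabla\bar g=O(z^2)$.

For monochromatic $\zeta$, equations \eqref{eq:transport} are first-order linear differential equations in $z$ with constant coefficients. Take the solutions that vanish at $z=0$. For $|z|\le1$ they satisfy
\[
\zeta=O(z^4),\qquad \partial_z\zeta=O(|z|^3),\qquad \partial_z^2\zeta=O(z^2).
\]
Hence $|\nabla\bar g|+|\nabla^2\zeta|\lesssim a^2$ on $Q$. Lemma~\ref{lem:axis} and \eqref{eq:weak} give $\eps_h\lesssim a^2b+ac$. All constants are independent of $h$, so part (1) is proved.

\subsubsection*{Proof of Theorem~\ref{thm:law} (2)}

Let $\kappa\in(0,1/2)$ be a small absolute constant, and put $\alpha=\min(b,\kappa)$ and $\gamma=\min(c,\alpha)$. The pyramid fits in $Q$, with its base in the plane $y=0$.

The two main terms of \eqref{eq:response} are respectively real and imaginary, and the remainder is $O(\alpha^6)$. For $\kappa$ small enough, we therefore have $|R(w,h)|\gtrsim\alpha^3\gamma+\alpha^5$. Since $\|w\|\lesssim\alpha^2$, the efficiency is at least a constant times $\alpha\gamma+\alpha^3$.

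If $b>\kappa$, this is bounded below by an absolute constant. If $b\le\kappa$, then $b\le\ell$ and
\[
\alpha\gamma+\alpha^3=bc+b^3\ge(b/\ell)^2(\ell c+\ell^2b).
\]

\subsubsection*{Proof of Theorem~\ref{thm:law} (3)}

Centre the ball at the origin, restore $\omega$, and rotate so that $m=e_z$. Put $s=t-z$ and $F(s)=e^{-i\omega s}$. We pass to the classical Brinkmann form of the wave by taking
\[
\xi=-\tfrac12F(s)\,(HX)\cdot dX+\tfrac14F'(s)\,H(X,X)\,ds .
\]
This gives $h+D\xi=\frac12F''(s)H(X,X)\,ds\otimes ds$. Since $|ds(k)|\le2$ and $|H(X,X)|\le a^2$, inequality \eqref{eq:weak} yields $\eps\le\omega^2a^2$.

For the pyramid, take $\alpha=a/\sqrt2$ and $\gamma=a$, so that $\rho=\sqrt2\,a$. By \eqref{eq:response} and \eqref{eq:size}, the leading term of $|R(w,h)|/\|w\|$ is
\[
\frac{\omega^2\alpha^2\gamma}{3(\alpha+\rho)}=\frac{\omega^2a^2}{9\sqrt2},
\]
with relative error $O(\omega a)$. \qed

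\subsection{Proof of Proposition~\ref{prop:variance}}

This is the argument of Elfving \cite{Elf}. A linear estimator $\sum_ew_eY_e$ is unbiased exactly when $w$ is noise-free and $R(w,h)=1$. If no such $w$ exists, $\theta$ is not identifiable. Otherwise, since the model is linear and Gaussian, the best linear unbiased estimator has the least variance among all unbiased estimators. By the Cauchy--Schwarz inequality,
\[
\sum_e\frac{|w_e|^2L_e^2}{E_e}\ge\frac{\|w\|^2}{E},
\]
with equality when $E_e=E|w_e|L_e/\|w\|$. The infimum of $\|w\|$ over noise-free $w$ with $R(w,h)=1$ is $1/\eps_h(K,\omega)$. \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

Let $d\in\{2,3\}$ be the dimension of $K$. We regard the vectors $k_e$ as elements of $\R^{d+1}$.

\subsubsection*{Existence of $\xi$}
Let $V$ be the space of finitely supported weights on all rays in $K$, with the norm $\|w\|$. The noise-free combinations form the kernel of the linear map
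\[
M:V\to\bigoplus_{p\in K}\C^{d+1}
\]
given by the left side of \eqref{eq:balance} minus the right side. On this kernel, the functional $R(\cdot,h)$ has norm $\eps_h$. By the Hahn--Banach theorem, its restriction to the kernel extends to a functional $\Lambda$ on $V$ with the same norm.

The difference $\Lambda-R(\cdot,h)$ vanishes on $\ker M$, so it factors linearly through $M$. That is, it equals $w\mapsto\sum_ew_e\delta_e\xi$ for some function $\xi:K\to\C^{d+1}$. Evaluating on a single ray, we obtain
\begin{equation}\label{eq:onray}
|I_eh+\delta_e\xi|\le\eps_hL_e\qquad\text{for every ray $e$ in }K.
\end{equation}
In particular, $|\delta_e\xi|\le L_e$.

\subsubsection*{Continuity of $\xi$}
Fix a relative interior point $p_*$. Choose $d+1$ points of $K$ whose rays to $p_*$ have linearly independent null tangents. These tangents remain uniformly independent when $p_*$ is replaced by a nearby point $p$. The bound $|\delta_e\xi|\le L_e$ on these rays shows that $\xi$ is bounded near $p_*$. Constants in the next paragraph may depend on this bound and on $\omega$.

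Fix unit vectors $n_0,\dots,n_d$ parallel to $K$ such that the $k_j=(1,n_j)$ are independent. Let $p,p'$ be near $p_*$, with $\sigma=|p-p'|$ small, and put $o_j=p-\sqrt\sigma\,n_j$. The rays $o_j\to p$ and $o_j\to p'$ have lengths $O(\sqrt\sigma)$ and tangents $k_j+O(\sqrt\sigma)$. Hence both $\xi(p)\cdot k_j$ and $\xi(p')\cdot k_j$ equal $\xi(o_j)\cdot k_j+O(\sqrt\sigma)$. It follows that $\xi(p)-\xi(p')=O(\sqrt\sigma)$.

\subsubsection*{Conclusion}
Extend $\xi$ in time by the factor $e^{-i\omega t}$. Fix $n$, apply \eqref{eq:onray} to the rays $p\to p+Ln$, divide by $L$ and let $L\to0$. As functions of $p$, the quotients $L^{-1}(I_eh+\delta_e\xi)$ converge in distributions to $\frac12(h+D\xi)(k,k)$. They are bounded by $\eps_h$, and so is their limit. \qed

\subsection{Proof of Lemma~\ref{lem:axis}}\label{app:axis}

Let the indices $i,j$ range over $\{t,z\}$ and $A,B$ over $\{x,y\}$, with summation over repeated indices. By \eqref{eq:transport}, the tensor $\bar g_{ij}+(D\zeta)_{ij}$ has zero $uu$ and $vv$ components. It therefore equals $\varphi\,\eta_{ij}$ for a monochromatic function $\varphi(t,z)$, and $|\nabla\varphi|\lesssim|\nabla\bar g|+|\nabla^2\zeta|$. Define
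\[
\xi_i=\zeta_i-X^A\bar g_{Ai},\qquad \xi_A=-\tfrac12X^B(\bar g_{AB}-\varphi\,\delta_{AB}).
\]
Differentiation gives
\begin{align*}
(\bar g+D\xi)_{ij}&=\varphi\,\eta_{ij}-X^A(\partial_i\bar g_{Aj}+\partial_j\bar g_{Ai}),\\
(\bar g+D\xi)_{Ai}&=-\tfrac12X^B\partial_i(\bar g_{AB}-\varphi\,\delta_{AB}),\\
(\bar g+D\xi)_{AB}&=\varphi\,\delta_{AB}.
\end{align*}
Thus $g+D\xi-\varphi\eta$ satisfies the stated bound in every component. Since $\eta(k,k)=0$, the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:normal}}\label{app:normal}

In this proof the indices $\alpha,\beta,\gamma$ range over $\{t,x,z\}$. Let $\mathcal P_j$ be the space of functions $e^{-it}P(x,z)$ with $P$ a polynomial of degree at most $j$. Then $\dim\mathcal P_2=6$ and $\dim\mathcal P_3=10$.

For monochromatic $f$ we have $\partial_t^2f=-f$ and $\partial_t\partial_\alpha f=-i\partial_\alpha f$. So if the space-time Hessian of $f$ vanishes at the origin, then so do $f$ and its gradient. In particular, taking the Hessian at the origin is a bijection from $\mathcal P_2$ onto the complex symmetric $3\times3$ matrices.

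\subsubsection*{The tangential components}
Consider the linear map $\mathcal P_3^3\times\mathcal P_2\to\mathcal P_2^6$ that sends $(\zeta,\varphi)$ to the second-order Taylor polynomial in $(x,z)$ of
\[
s_{\alpha\beta}=(D\zeta)_{\alpha\beta}+\varphi\,\eta_{\alpha\beta}.
\]
Both spaces have dimension $36$. We show that the map is injective.

Suppose that the Taylor polynomial is zero. Since $s$ is monochromatic, all its space-time derivatives of order at most two vanish at the origin. The linearised Ricci operator
\[
s\mapsto\partial^\gamma\partial_\alpha s_{\beta\gamma}+\partial^\gamma\partial_\beta s_{\alpha\gamma}-\Box s_{\alpha\beta}-\partial_\alpha\partial_\beta s^\gamma{}_\gamma
\]
annihilates $D\zeta$. In three dimensions it sends $\varphi\eta$ to $-\partial_\alpha\partial_\beta\varphi-\eta_{\alpha\beta}\Box\varphi$. This expression therefore vanishes at the origin. Its trace gives $\Box\varphi(0)=0$, so the Hessian of $\varphi$ vanishes there and $\varphi=0$.

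The identity
\[
2\partial_\alpha\partial_\beta\zeta_\gamma=\partial_\alpha s_{\beta\gamma}+\partial_\beta s_{\alpha\gamma}-\partial_\gamma s_{\alpha\beta}
\]
now shows that the second and third derivatives of $\zeta$ vanish at the origin. So do the lower ones, and hence $\zeta=0$.

The map is thus bijective. Choose $(\zeta,\varphi)$ to cancel the second-order Taylor polynomial of $h_{\alpha\beta}|_{y=0}$. Extend $\zeta$ and $\varphi$ independently of $y$, with $\zeta_y=0$. Then $g'=h+D\zeta+\varphi\eta$ satisfies (a) in its components $g'_{\alpha\beta}$.

\subsubsection*{The normal components}
For $f\in\mathcal P_2$, put
\[
\xi'_y=f-\tfrac12\,y\,g'_{yy}\big|_{y=0},\qquad \xi'_\alpha=-y\big(g'_{y\alpha}\big|_{y=0}+\partial_\alpha f\big),
\]
and let $g''=g'+D\xi'$. On $y=0$ we have $g''_{\alpha\beta}=g'_{\alpha\beta}$ and $g''_{y\alpha}=g''_{yy}=0$. So $g''$ satisfies (a) in all components. Moreover, at the origin,
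\[
\partial_yg''_{\alpha\beta}=\partial_yg'_{\alpha\beta}-\partial_\alpha g'_{y\beta}-\partial_\beta g'_{y\alpha}-2\partial_\alpha\partial_\beta f .
\]
We choose $f$ to make this vanish.

Finally, let $c_\alpha=\partial_yg''_{y\alpha}(0)$ and $c_y=\partial_yg''_{yy}(0)$, and put
\[
\xi''_\alpha=-\tfrac12c_\alpha y^2e^{-it},\qquad \xi''_y=-\tfrac14c_yy^2e^{-it}.
\]
The tensor $D\xi''$ vanishes on $y=0$. At the origin, its $y$-derivative cancels the remaining components of $\partial_yg''$. Hence $g=g''+D\xi''$ satisfies (a) and (b).

All polynomial coefficients above are fixed linear functions of finitely many derivatives of $h$ at the origin. Every derivative of a component of $h$ is bounded by $1$ in modulus. This gives (c). \qed

\end{document}
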